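\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{step}[theorem]{Step}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Short proofs for the Guan--Li flow]{Short proofs of convergence and blow-up for the Guan--Li flow on warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
V\'etois proved that the Guan--Li mean curvature flow converges, whatever the warping function, if the initial radial function has small $C^{1/2}$ seminorm. We give a short proof of this theorem. It applies the maximum principle to a sum of two difference quotients, and its only geometric tools are one rotation of the sphere and the Hessian of the distance to a point. We also shorten the proof that the exponent $1/2$ is optimal, and extend it from curves to all dimensions.
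\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Fix $n\ge1$, a compact interval $I$, and a smooth function $\phi:I\to(0,\infty)$, and give $\Sn\times I$ the metric $\phi(\rho)^2g_{\Sn}+d\rho^2$. The flow of Guan and Li~\cite{GL} and Guan, Li, and Wang~\cite{GLW} moves a hypersurface of this space with normal speed $n\phi'-Hu$, where $H$ is its mean curvature and $u$ its support function. For the graph of a function $\rho$ on $\Sn$, the flow reads
\begin{equation}\label{Flow}
\partial_t\rho=\divergence\Big(\frac{\nabla\rho}{W}\Big)+n\frac{\phi'(\rho)}{\phi(\rho)}\frac{|\nabla\rho|^2}{W},\qquad\rho(\cdot,0)=\rho_0,
\end{equation}
where $W:=\sqrt{\phi(\rho)^2+|\nabla\rho|^2}$ and all operators are those of the unit sphere.

\smallskip
We use the following standard facts on quasilinear parabolic equations (see~\cite[Chapters~VIII, IX, and~XII]{Lie}). Each $\rho_0\in C^\infty(\Sn,I)$ generates a unique smooth solution on a maximal interval $[0,T)$. Smooth subsolutions and solutions obey the comparison principle; in particular, the interval $\rho(\Sn,t)\subseteq I$ is nonincreasing in $t$. Finally, if $T<\infty$, then $\nabla\rho$ is unbounded on $\Sn\times[0,T)$.

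\smallskip
Convergence was first established under a sign condition on the warping function:

\begin{theorem}[Guan and Li~\cite{GL}, Guan, Li, and Wang~\cite{GLW}]\label{Th0}
If $\phi'^2\ge\phi\phi''$ on $I$, then every solution of \eqref{Flow} is global and tends to a constant at an exponential rate.
\end{theorem}

V\'etois~\cite[Theorem~1.2]{Vet} showed that the sign condition can be traded for a bound on the modulus of continuity of $\rho_0$. Denote by $d$ the distance on $\Sn$ and put
$$[f]_\sigma:=\sup_{x\ne y}\frac{|f(y)-f(x)|}{d(x,y)^\sigma}.$$
In the notation of~\cite{Vet}, the inequality $[\rho_0]_\sigma\le\lambda$ is written $\omega_{\rho_0}(\theta)\le\lambda\theta^\sigma$ for all $\theta\in[0,\pi]$. Our main purpose is to give a simpler proof of his theorem, which we state with explicit bounds:

\begin{theorem}[V\'etois~\cite{Vet}]\label{Th1}
There are constants $\lambda_0,\eta>0$, depending only on $I$, $\phi$, and $n$, with the following property. If $\rho_0\in C^\infty(\Sn,I)$ and $[\rho_0]_{1/2}\le\lambda_0$, then $T=\infty$ and, for some $\rho_\infty\in I$ and all $t\ge0$,
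$$\|\nabla\rho(\cdot,t)\|_\infty\le2\|\nabla\rho_0\|_\infty e^{-\eta t},\qquad\|\rho(\cdot,t)-\rho_\infty\|_\infty\le4[\rho_0]_{1/2}\,e^{-\eta t}.$$
\end{theorem}

The compactness of $I$ is implicit in~\cite{Vet}, where the constants are suprema over $I$. We use it only to bound $\phi$, $1/\phi$, $\phi'$, and $\phi''$.

\smallskip
The proof in~\cite{Vet} is the only earlier one that we know. Ours, given in Section~\ref{Sec2}, shares with it the doubling of variables of Kruzhkov~\cite{Kru} and Andrews and Clutterbuck~\cite{AC1,AC2}, and the exclusion of antipodal points. It differs in two respects.

The first concerns the main difficulty, which is that the diffusion coefficients depend on $\rho$ and so differ at the two points being compared. In~\cite{Vet}, this is handled by a change of unknown, weighted variations of a geodesic, the second variation of length, and an optimal choice of weights. All of this can be avoided by keeping the unknown $\rho$. Indeed, the diffusion coefficient along the level sets is then $1/W$, and its derivative in $\rho$ is $O(W^{-3})$, which is the size of the coefficient across the level sets. A crude bound on the Hessian therefore suffices, and the error is absorbed by the concavity of the modulus, in the spirit of Ishii and Lions~\cite{IL}.

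The second is that we estimate the sum of the H\"older quotient and a multiple of the Lipschitz quotient. The initial bound is then immediate, and a positive maximum cannot lie on the diagonal. This removes the perturbation by $\varepsilon$ and the limiting argument of~\cite[Step~2.1]{Vet}. The idea of excluding the diagonal by a modulus with infinite second derivative at $0$ is taken from Kiselev, Nazarov, and Volberg~\cite{KNV}. Maximum principles for H\"older quotients appear, for instance, in the work of Constantin, Tarfulea, and Vicol~\cite{CTV}.

\smallskip
The exponent $1/2$ cannot be lowered. For $n=1$, the next statement is~\cite[Theorem~1.3]{Vet}. We have not found the case $n\ge2$ in the literature.

\begin{theorem}\label{Th2}
Let $n\ge1$ and $I=[-a,a]$ with $a>0$, and let $\phi$ be even with $\phi''(0)>0$. Given $0<\sigma<1/2$ and $\lambda>0$, one can find $\rho_0\in C^\infty(\Sn,I)$ with $[\rho_0]_\sigma\le\lambda$ for which $T<\infty$ and $\nabla\rho$ is unbounded on $\Sn\times[0,T)$.
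\end{theorem}

Section~\ref{Sec3} contains the proof. As in~\cite{Vet}, we place an odd solution above a subsolution whose slope becomes infinite in finite time. Describing the subsolution through its inverse function shortens the computation, and we need neither rapidly oscillating data nor weak subsolutions. For related singular behavior in one-dimensional equations with bounded flux, see Bertsch and Dal Passo~\cite{BD}.

\section{Proof of Theorem~\ref{Th1}}\label{Sec2}

At a point where $p:=|\nabla\rho|>0$, set $\xi:=\nabla\rho/p$ and $\rho_{\xi\xi}:=\nabla^2\rho(\xi,\xi)$, and let $\Delta^\perp\rho:=\Delta\rho-\rho_{\xi\xi}$ be the trace of $\nabla^2\rho$ on $\xi^\perp$ (which is zero if $n=1$). Expanding the divergence in \eqref{Flow} gives
\begin{equation}\label{Split}
\partial_t\rho=\frac{\phi^2}{W^3}\,\rho_{\xi\xi}+G(\rho,p,\Delta^\perp\rho),
\end{equation}
where, with $\phi=\phi(r)$ and $W=\sqrt{\phi(r)^2+p^2}$,
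$$G(r,p,m):=\frac{m}{W}+\frac{n\phi'p^2}{\phi W}-\frac{\phi\phi'p^2}{W^3}.$$
The function $G$ is increasing in $m$. Since $W$ is comparable to $1+p$ and $\partial_r(W^{-k})=-k\phi\phi'W^{-k-2}$, there are $c,C>0$, depending only on $I$, $\phi$, and $n$, such that
\begin{equation}\label{Structure}
\frac{\phi^2}{W^3}\ge\frac{c}{(1+p)^3},\qquad|\partial_rG|\le C\Big(\frac{|m|}{(1+p)^3}+p\Big)
\end{equation}
for all $r\in I$, $p\ge0$, and $m\in\R$. We fix $\lambda_0\in(0,1/3]$ and $\eta>0$ so small that
\begin{equation}\label{Choice}
3(4n+125)C\lambda_0+250\eta<c/4.
\end{equation}

Let $[\rho_0]_{1/2}\le\lambda_0$. Constants are stationary, so we may suppose that $\rho_0$ is not constant. Put $\delta:=[\rho_0]_{1/2}/\|\nabla\rho_0\|_\infty\in(0,\sqrt\pi\,]$ and, for $x\ne y$,
$$Q(x,y,t):=e^{\eta t}\big(\rho(y,t)-\rho(x,t)\big)\bigg(\frac1{\sqrt{d(x,y)}}+\frac{\delta}{d(x,y)}\bigg).$$
We claim that
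\begin{equation}\label{Claim}
Q\le2[\rho_0]_{1/2}\qquad\text{for all }t\in[0,T).
\end{equation}
This is clear at $t=0$. Suppose that it fails later, and pick a number $\lambda\in(2[\rho_0]_{1/2},3\lambda_0)$ which is smaller than some value of $Q$.

\begin{step}\label{St1}
There are $t_0>0$ and $x\ne y$ such that $Q(x,y,t_0)=\lambda$ and $Q\le\lambda$ everywhere for $t\le t_0$.
\end{step}

\begin{proof}[Proof of Step~\ref{St1}]
Write $y=\exp_x(\theta v)$ with $|v|=1$ and $\theta\in[0,\pi]$. Then $Q=(\delta+\sqrt\theta)D$, where
$$D:=e^{\eta t}\,\frac{\rho(\exp_x(\theta v),t)-\rho(x,t)}{\theta}$$
is smooth up to $\theta=0$. As $(x,v,\theta)$ ranges over a compact set, there is a first time $t_0>0$ at which $(\delta+\sqrt\theta)D$ reaches $\lambda$. If this happened at $\theta=0$, then for the same $(x,v,t_0)$ and small $\theta>0$ we would have
$$Q=(\delta+\sqrt\theta)\big(\lambda/\delta+O(\theta)\big)>\lambda,$$
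which is impossible.
\end{proof}

From now on we work at time $t_0$, and we set $\theta:=d(x,y)$ and $\mu:=\lambda e^{-\eta t_0}<3\lambda_0\le1$. By Step~\ref{St1}, for all $x',y'\in\Sn$,
\begin{equation}\label{Touch}
\rho(y')-\rho(x')\le\kappa(d(x',y')),\qquad\text{where }\kappa(s):=\frac{\mu s}{\delta+\sqrt s},
\end{equation}
with equality at $(x,y)$. Note that
\begin{equation}\label{Kappa}
\kappa'(s)=\mu\,\frac{\delta+\sqrt s/2}{(\delta+\sqrt s)^2}>0,\qquad\kappa''(s)=-\mu\,\frac{1+3\delta/\sqrt s}{4(\delta+\sqrt s)^3}<0.
\end{equation}

\begin{step}\label{St2}
At both $x$ and $y$, the gradient of $\rho$ has length $p:=\kappa'(\theta)$. Moreover, $\rho_{\xi\xi}(y)\le\kappa''(\theta)$, $\rho_{\xi\xi}(x)\ge0$, and there is $m\in\R$ such that
$$\Delta^\perp\rho(y)\le m\le\Delta^\perp\rho(x)\qquad\text{and}\qquad|m|\le np/\theta.$$
\end{step}

\begin{proof}[Proof of Step~\ref{St2}]
If $\theta=\pi$, then \eqref{Touch} and the concavity of $\kappa$ give
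$$\rho(z)-\rho(y)\le\kappa(\pi-d(y,z))-\kappa(\pi)\le-\kappa'(\pi)\,d(y,z)$$
for all $z$, contradicting the differentiability of $\rho$ at $y$. So $0<\theta<\pi$, and $d$ is smooth near $(x,y)$.

By \eqref{Touch}, the function $\rho-\kappa(d(x,\cdot))$ has a maximum at $y$, and $\rho+\kappa(d(\cdot,y))$ has a minimum at $x$. Hence, at both points, $|\nabla\rho|=p$, the vector $\xi$ is tangent to the geodesic from $x$ to $y$, and $\xi^\perp$ is the subspace $V:=\{x,y\}^\perp$ of $\R^{n+1}$. At distance $\theta$ from a point, the Hessian of the distance to that point has the eigenvalue $0$ in the radial direction and $\cot\theta\le1/\theta$ in the others. The second derivative test thus yields $\rho_{\xi\xi}(y)\le\kappa''(\theta)$, $\rho_{\xi\xi}(x)\ge-\kappa''(\theta)>0$, and
\begin{equation}\label{OneSided}
\Delta^\perp\rho(y)\le np/\theta,\qquad\Delta^\perp\rho(x)\ge-np/\theta.
\end{equation}

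Now let $R$ be the rotation which fixes $V$ pointwise and sends $x$ to $y$. It moves each point of $\Sn$ by at most $\theta$, so \eqref{Touch} gives $\rho\circ R-\rho\le\kappa(\theta)$, with equality at $x$. Taking the trace on $V$ of the Hessian at $x$, we get $\Delta^\perp\rho(y)\le\Delta^\perp\rho(x)$. Let $m$ be the point of the interval $[\Delta^\perp\rho(y),\Delta^\perp\rho(x)]$ closest to $0$. Then $|m|\le np/\theta$ by \eqref{OneSided}.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{Th1}]
Below, $\kappa$ and $\kappa''$ are evaluated at $\theta$, so that $\rho(y)-\rho(x)=\kappa$. We have $\partial_tQ(x,y,t_0)\ge0$ by Step~\ref{St1}. Together with \eqref{Split}, Step~\ref{St2}, the monotonicity of $G$ in $m$, and \eqref{Structure}, this gives
\begin{align*}
-\eta\kappa\le\partial_t\rho(y)-\partial_t\rho(x)&\le\frac{c\,\kappa''}{(1+p)^3}+G(\rho(y),p,m)-G(\rho(x),p,m)\\
&\le\frac{c\,\kappa''+nC\kappa p/\theta}{(1+p)^3}+C\kappa p,
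\end{align*}
that is,
\begin{equation}\label{Main}
-c\,\kappa''\le nC\,\frac{\kappa p}{\theta}+(1+p)^3(C\kappa p+\eta\kappa).
\end{equation}
Let $q:=1/(\delta+\sqrt\theta)$, so that $1/4\le q\le1/\sqrt\theta$. We have $\kappa=\mu\theta q\le2\mu$, while \eqref{Kappa} gives $p\le\mu q$ and $-\kappa''\ge\mu q^3/4$. Consequently,
$$\kappa p/\theta\le\mu^2q^2\le4\mu^2q^3,\qquad\kappa p\le\mu^2,\qquad1+p\le5q.$$
Dividing \eqref{Main} by $\mu q^3$, we arrive at
$$c/4\le(4n+125)C\mu+250\eta,$$
which contradicts \eqref{Choice}. This proves \eqref{Claim}.

The Lipschitz part of \eqref{Claim} gives
$$|\nabla\rho(\cdot,t)|\le2\delta^{-1}[\rho_0]_{1/2}\,e^{-\eta t}=2\|\nabla\rho_0\|_\infty e^{-\eta t},$$
and hence $T=\infty$. The H\"older part shows that the nested compact intervals $\rho(\Sn,t)$ have length at most $2\sqrt\pi\,[\rho_0]_{1/2}\,e^{-\eta t}$. Their common point is the required $\rho_\infty$.
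\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{Sec3}

Let $s:=\arcsin x_{n+1}$ be the latitude on $\Sn$. For functions of $(s,t)$, equation \eqref{Flow} becomes $\partial_t\rho=\mathcal L\rho$, where
\begin{equation}\label{Latitude}
\mathcal L\rho:=\frac{\phi^2\rho_{ss}+(\phi'/\phi)\rho_s^4}{W^3}+(n-1)\frac{\rho_s}{W}\Big(\frac{\phi'}{\phi}\rho_s-\tan s\Big).
\end{equation}
Since $\phi'(0)=0<\phi''(0)$, we can fix $b>0$ and $0<h\le\min(a,1)$ such that $\phi'(r)/\phi(r)\ge br$ on $[0,h]$. We start with the subsolution.

\begin{lemma}\label{Lem}
There is $\varepsilon\in(0,1)$ such that, for every $\tau\in(0,1]$, the relation
$$s=\varepsilon\zeta\sqrt{(\tau-t)^2+\zeta^2}$$
defines a smooth function $\zeta(s,t)$ on $[0,\varepsilon h^2]\times[0,\tau)$ which satisfies $\partial_t\zeta\le\mathcal L\zeta$ and
\begin{equation}\label{Zeta}
0\le\zeta\le\min\Big(\sqrt{\frac s\varepsilon},\frac{s}{\varepsilon(\tau-t)}\Big),\qquad\zeta_s(0,t)=\frac1{\varepsilon(\tau-t)}.
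\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem}]
Put $E:=\sqrt{(\tau-t)^2+z^2}$ and $S(z,t):=\varepsilon zE$. For $z\ge0$ and $t<\tau$,
$$0<S_z=\varepsilon\Big(E+\frac{z^2}{E}\Big)\le2\varepsilon E,\qquad S_{zz}\le\frac{3\varepsilon z}{E},\qquad-S_t\le\varepsilon z.$$
So $S(\cdot,t)$ has a smooth inverse $\zeta(\cdot,t)$, and \eqref{Zeta} follows from the definition. In particular, on the stated domain we have $\zeta\le h$, and $E\le2$ at $z=\zeta$. With $p:=\zeta_s=1/S_z\ge1/(4\varepsilon)$, we get
$$\partial_t\zeta=-pS_t\le\varepsilon\zeta p,\qquad\zeta_{ss}=-p^4S_zS_{zz}\ge-6\varepsilon^2\zeta p^4,$$
and $\tan s\le2s\le4\varepsilon\zeta$. For $\varepsilon$ small in terms of $b$ and $\max_I\phi$, we have $bp\ge4\varepsilon$, $6\varepsilon^2\phi^2\le b/2$, $W\le2p$, and $\varepsilon\le b/16$. The last term of \eqref{Latitude} is then nonnegative for $\zeta$, and
$$\mathcal L\zeta\ge\frac{b\,\zeta p^4}{2W^3}\ge\frac b{16}\,\zeta p\ge\partial_t\zeta,$$
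as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $A:=\min(h,\sigma\lambda)/2$ and, for $\beta>0$,
$$f_\beta(x):=A\,g_\beta(x_{n+1}),\qquad g_\beta(z):=z(\beta^2+z^2)^{(\sigma-1)/2}.$$
Since $|g_\beta(z)|\le|z|^\sigma$ and $0\le g_\beta'(z)\le|z|^{\sigma-1}$, the smooth function $f_\beta$ satisfies $|f_\beta|\le A<a$ and $[f_\beta]_\sigma\le2A/\sigma\le\lambda$. As $\beta\to0$, it converges uniformly to $f_0:=A\sgn(s)|\sin s|^\sigma$. For $s\in[0,\pi/2]$, the inequalities $s/2\le\sin s\le s$ give
\begin{equation}\label{Lower}
f_\beta\ge\frac A4\min\big(s^\sigma,\beta^{\sigma-1}s\big).
\end{equation}

With $\varepsilon$ as in Lemma~\ref{Lem}, we choose $\ell$, $\tau$, and $\beta$, in this order. Since $\sigma<1/2$, there is $\ell\in(0,\varepsilon h^2]$ such that $As^\sigma/4>\sqrt{s/\varepsilon}$ on $(0,\ell]$. Then $f_0>\sqrt{\ell/\varepsilon}$ on $\{s=\ell\}$, so there is $w_0\in C^\infty(\Sn,I)$ with $w_0<f_0$ on $\Sn$ and $w_0>\sqrt{\ell/\varepsilon}$ on $\{s=\ell\}$. Choose $\tau\in(0,1]$ so that the solution $w$ starting from $w_0$ exists on $[0,\tau]$ and stays above $\sqrt{\ell/\varepsilon}$ on $\{s=\ell\}$ during that time. Finally, choose $\beta$ so small that $f_\beta\ge w_0$ and $A\beta^{\sigma-1}/4\ge1/(\varepsilon\tau)$.

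Let $\rho$ be the solution starting from $\rho_0:=f_\beta$, and suppose that $T>\tau$. The equation is invariant under the isometries of $\Sn$ and, as $\phi$ is even, under $\rho\mapsto-\rho$. By uniqueness, $\rho$ depends only on $(s,t)$ and is odd in $s$. We compare it with $\zeta$ on $[0,\ell]\times[0,\tau)$. At $s=0$ both functions vanish. At $s=\ell$ we have $\rho\ge w>\sqrt{\ell/\varepsilon}\ge\zeta$. At $t=0$ we have $\rho\ge\zeta$ by \eqref{Zeta}, \eqref{Lower}, and the choice of $\ell$ and $\beta$. Hence $\rho\ge\zeta$ throughout, and so
$$\rho_s(0,t)\ge\frac1{\varepsilon(\tau-t)}\qquad\text{for all }t<\tau.$$
This contradicts the smoothness of $\rho$ at time $\tau$. Thus $T\le\tau$, and $\nabla\rho$ is unbounded by the continuation criterion recalled in Section~\ref{Sec1}.
\end{proof}

\end{document}
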